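\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\di}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Optimal gradient estimates for $\Delta_pv+bv^q+cv^r=0$]{The optimal range of log-gradient estimates for $\Delta_pv+bv^q+cv^r=0$ on manifolds and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Cheng--Yau estimate and a universal bound for positive solutions of $\Delta_pv+F(v)=0$, $p>1$, under a lower Ricci bound. The only structural assumption is that $t^{-\alpha}F(t)$ is non-increasing for some $\alpha$ strictly between $p-1$ and the critical Sobolev exponent. In particular, $F$ may change sign. As a consequence we determine exactly the parameters for which the Cheng--Yau estimate holds for $\Delta_pv+bv^q+cv^r=0$. Applications include Liouville theorems, Harnack inequalities and, for positive superlinear $F$, the best possible global gradient bound.
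\end{abstract}

\maketitle
\leftline{\quad Key words: Gradient estimate; $p$-Laplacian; Liouville theorem}
\leftline{\quad MSC 2020: 58J05; 35B45; 35B53; 35J92}

\section{Introduction}

A lower bound on the Ricci curvature limits how fast a positive solution of an elliptic equation can vary. The model result is due to Cheng and Yau \cite{CY}: if $(M^n,g)$ is complete, $\ric_g\geq-(n-1)\kappa g$ with $\kappa\ge0$, and $v>0$ is harmonic in $B_R(o)$, then
\begin{equation}\label{CY}
\sup_{B_{R/2}(o)}\frac{|\nabla v|}{v}\leq C\,\frac{1+\sqrt\kappa R}{R}
\end{equation}
with $C=C(n)$. Wang and Zhang \cite{WZ} extended this to $p$-harmonic functions by Moser iteration.

We ask for which parameters \eqref{CY} holds for the positive solutions of
\begin{equation}\label{two}
\Delta_pv+bv^q+cv^r=0,\qquad b,c\in\R,\quad q<r.
\end{equation}
This family contains the Lane--Emden, Allen--Cahn and Fisher--KPP equations. A single power corresponds to $b=0$ or $c=0$. We treat \eqref{two} as a special case of
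\begin{equation}\label{eq}
\Delta_pv+F(v)=0,
\end{equation}
where $F\in C^1(0,\infty)$ satisfies, for some $\alpha$,
\begin{equation}\label{H}
tF'(t)\leq\alpha F(t)\qquad\text{for all }t>0.
\end{equation}
Throughout, $n\geq2$ and $p>1$. Two exponents are relevant:
\[
p_B=\frac{n+3}{n-1}(p-1),\qquad
p_S=\begin{cases}\frac{np}{n-p}-1,&p<n,\\ \infty,&p\geq n.\end{cases}
\]
One always has $p-1<p_B<p_S$.

Let us review what is known. For $F(t)=t^\alpha$, the exponent $p_S$ is the threshold of the Liouville property in $\R^n$, by Gidas and Spruck \cite{GS} and Serrin and Zou \cite{SZ}. The latter paper also gives universal bounds in Euclidean domains. On manifolds, He, Wang and Wei \cite{HWW} proved \eqref{CY} for $\alpha<p_B$. For $p=2$, Lu \cite{Lu} reached all $\alpha<p_S$; see the same paper for references to extensions to other semilinear equations.

He, Ma and Wang \cite[Theorem 1.1]{HMW} proved \eqref{CY} for \eqref{two} in three parameter regions $W_1,W_2,W_3$. In each of them \eqref{H} holds with some $\alpha\in(p-1,p_B)$, namely $\alpha=\frac{n+1}{n-1}(p-1)$, $\alpha=q$ and $\alpha=r$ respectively. He, Sun and Wang \cite{HSW1} obtained \eqref{CY} for general $F$ in the same range of $\alpha$. For $p_B\le\alpha<p_S$ they proved Liouville theorems by integral identities. These cover pure powers, but for general $F$ they need additional hypotheses on the sign or growth of $F$ or on $n$ and $p$, and they come with no gradient estimate. For recent work at the critical exponent, see \cite{HSW2,Dich}.

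Our main theorem gives the gradient estimate up to $p_S$, for every $p$ and with none of these additional hypotheses.

\begin{thm}\label{main}
Let $(M^n,g)$ be complete with $\ric_g\geq-(n-1)\kappa g$, $\kappa\geq0$. Suppose that $F\in C^1(0,\infty)$ satisfies \eqref{H} for some $\alpha\in(p-1,p_S)$. Then every positive $C^1$ weak solution of \eqref{eq} in $B_R(o)$ satisfies
\begin{equation}\label{est}
\sup_{B_{R/2}(o)}\left(\frac{|\nabla v|^p}{v^p}+\frac{|F(v)|}{v^{p-1}}\right)\leq C(n,p,\alpha)\left(\frac{1+\sqrt\kappa R}{R}\right)^p .
\end{equation}
\end{thm}

For equation \eqref{two} this gives a complete answer. Put
\[
W=\{(b,c,q,r):\ b(\alpha-q)\geq0\text{ and }c(\alpha-r)\geq0\text{ for some }\alpha\in(p-1,p_S)\}.
\]

\begin{thm}\label{iff}
Let $q<r$.
\begin{enumerate}
\item If $(b,c,q,r)\in W$ and $M$ is as in Theorem \ref{main}, then the positive solutions of \eqref{two} in $B_R(o)$ satisfy \eqref{CY} with $C=C(n,p,q,r)$.
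\item If $(b,c,q,r)\notin W$, then no constant $C$, even one depending on $b$ and $c$, makes \eqref{CY} with $\kappa=0$ true for all positive solutions of \eqref{two} in all balls of $\R^n$.
\end{enumerate}
\end{thm}

\begin{rem}\label{table}
For $bc\neq0$ the old and new regions compare as follows.
\[
\begin{array}{c|c|c}
 & W_1\cup W_2\cup W_3 & W\\ \hline
b>0,\ c>0 & r<p_B & r<p_S\\
b>0>c & q<p_B,\ r>p-1 & q<p_S,\ r>p-1\\
b<0,\ c<0 & q>p-1 & q>p-1\\
b<0<c & \text{empty} & \text{empty}
\end{array}
\]
A single power $bv^q$ with $b\ne0$ belongs to $W$ exactly when $b>0$ and $q<p_S$, or $b<0$ and $q>p-1$.
\end{rem}

The Harnack inequality and the Liouville theorem follow in the same generality.

\begin{cor}\label{liou}
Under the hypotheses of Theorem \ref{main},
\[
v(x)\leq e^{C(n,p,\alpha)(1+\sqrt\kappa R)}\,v(y)\qquad\text{for all }x,y\in B_{R/2}(o).
\]
If $\kappa=0$, every positive solution of \eqref{eq} on $M$ is a constant, equal to a zero of $F$.
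\end{cor}

Explicit global bounds for $|\nabla v|/v$ are given in \cite{HMW}, but they become infinite as the exponent approaches $p_B$. For positive superlinear $F$ we identify the best bound in the whole subcritical range. We scale so that $\kappa=1$, and write $U_a(s)$ for the radial solution of \eqref{eq} on hyperbolic space $\mathbb H^n$ with $U_a(0)=a$.

\begin{thm}\label{global}
Let $F$ be as in Theorem \ref{main}. Assume also that $F>0$ on $(0,\infty)$, that $F$ extends continuously to $0$, and that $F(t)/t^{p-1}\to\infty$ as $t\to\infty$. Suppose that $v$ is a positive solution of \eqref{eq} on a complete manifold $M^n$ with $\ric_g\geq-(n-1)g$.

Then there is a largest $a_*>0$ for which $U_*=U_{a_*}$ is positive on $[0,\infty)$. The function $U_*$ decreases from $a_*$ to $0$, and
\[
v\leq a_*,\qquad |\nabla v|\leq\left|U_*'\big(U_*^{-1}(v)\big)\right|\qquad\text{on }M.
\]
In particular $\sup_M|\nabla v|/v\leq\sup|U_*'|/U_*$, with equality for $M=\mathbb H^n$ and $v=U_*$.
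\end{thm}

This applies to \eqref{two} when $b\geq0$, $c>0$, $q\geq 0$ and $p-1<r<p_S$. For $p=2$ and a class of nonlinearities, this comparison is due to Sun \cite{Sun}, who also proves rigidity. Our contribution in Theorem \ref{global} is the case $p\neq2$.

Finally, \cite{HMW} ends by asking whether its conclusions for the Allen--Cahn equation ($r=3$ below) and the Fisher--KPP equation ($r=2$) persist for $1<p\leq\frac{2n+2}{n+3}$. We settle the uniqueness part of this question for all $p$ except $p=\frac{2n}{n+2}$.

\begin{cor}\label{AC}
Let $r>1$. If $\frac{2n}{n+2}<p<r+1$, then $v\equiv1$ is the only positive solution of
\[
\Delta_pv+v-v^r=0
\]
on a complete manifold $M^n$ with $\ric_g\geq0$. If $1<p<\frac{2n}{n+2}$ or $p\geq r+1$, the equation has non-constant positive solutions on $\R^n$.
\end{cor}

The proof of Theorem \ref{main} regards $\alpha$ as the critical exponent of a real dimension $m>n$. For a suitable negative power $w$ of $v$ we study $P=|\nabla w|^p+K(w)$, where $K$ solves a linear ordinary differential equation on the range of $w$ in a ball. The gap $m-n$ is used three times: to bound $P$ by $\max K$, to bound $\max K$, and to pass from $|\nabla w|$ to $|\nabla\log w|$.

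Several ingredients come from earlier work. The function $P$ is a weighted form of Modica's function \cite{Mo}, and the primitive of the nonlinearity is also used in \cite{Dich}. Power weights go back to \cite{GS,SZ}. Their use in pointwise estimates, and their combination with lower bounds for supersolutions, can be found in \cite{Lu} and the work of Wu cited there, and in \cite{HSW2}. The paper \cite{HSW2} also iterates on superlevel sets that avoid critical points and then makes a radial comparison. Gradient comparison with one-dimensional models, used in Section 4, is an idea of Kr\"oger \cite{Kr} and Bakry and Qian \cite{BQ}.

Section 2 contains four general lemmas. Theorems \ref{main} and \ref{iff} and the two corollaries are proved in Section 3, and Theorem \ref{global} in Section 4.

\section{Preliminaries}

From now on $M^n$ is complete, connected and without boundary, $\ric_g\geq-(n-1)\kappa g$, and
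\[
\theta=\frac{p-1}{p}.
\]
The operator $\Delta_pv=\di(|\nabla v|^{p-2}\nabla v)$ is understood weakly. A positive solution of \eqref{eq} has a locally H\"older continuous gradient \cite{Di,To}. On $\{\nabla v\neq0\}$ the equation is locally uniformly elliptic, so there $v\in C^2\cap W^{3,2}_{loc}$. We differentiate the equation only on this set.

We also use a standard fact about radial solutions. If $F(a)\neq0$, the radial solution with $U(0)=a$, $U'(0)=0$ exists and is unique. It depends continuously in $C^1$ on $a$ and on the parameters of the equation, on compact intervals where $U>0$ and $F(U)\neq0$.

Given a function $w$ with $\nabla w\ne0$, we write
\[
f=|\nabla w|^p,\qquad X=|\nabla w|^{p-2}\nabla w,\qquad \Lie\psi=\di\left(|\nabla w|^{p-2}A\nabla\psi\right),
\]
where $A=\mathrm{Id}+(p-2)|\nabla w|^{-2}\nabla w\otimes\nabla w$. Thus $\Lie$ is the linearization of $\Delta_p$ at $w$.

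\begin{lem}\label{boch}
Let $w\in C^2\cap W^{3,2}_{loc}$ with $\nabla w\neq0$, and let $K$ be a $C^2$ function of one variable. Put $P=f+K(w)$ and $S=\Delta_pw+\theta K'(w)$. Then, almost everywhere and weakly,
\[
\frac1p\Lie P\geq\frac{S^2}{n-1}+\langle X,\nabla S\rangle+\theta K'S-(n-1)\kappa f^{2\theta}-2\big(|S|+|K'|\big)f^{-1/p}|\nabla P| .
\]
\end{lem}

\begin{proof}
We have $\nabla X=|\nabla w|^{p-2}A\nabla^2w$, and hence $\nabla_XX=\frac1p|\nabla w|^{p-2}A\nabla f$. The Ricci identity gives
\[
\tfrac1p\Lie f=\di(\nabla_XX)=\operatorname{tr}\big((\nabla X)^2\big)+\langle X,\nabla\Delta_pw\rangle+\ric(X,X).
\]
Take an orthonormal frame with $e_1=\nabla w/|\nabla w|$. In this frame $A$ is diagonal and positive, so the entries of $\nabla X$ satisfy $X_{ij}X_{ji}\geq0$. Therefore
\[
\operatorname{tr}\big((\nabla X)^2\big)\geq X_{11}^2+\frac{(\Delta_pw-X_{11})^2}{n-1}.
\]
Set $\xi=\theta\langle X,\nabla P\rangle/f$. Since $\langle X,\nabla w\rangle=f$,
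\[
X_{11}=\theta\langle X,\nabla f\rangle/f=\xi-\theta K',\qquad \Delta_pw-X_{11}=S-\xi .
\]
Moreover $\frac1p\Lie (K(w))=\theta\di(K'X)=\theta K''f+\theta K'(S-\theta K')$. Adding, we get
\[
\frac1p\Lie P\geq\xi^2-2\theta K'\xi+\frac{(S-\xi)^2}{n-1}+\langle X,\nabla S\rangle+\theta K'S+\ric(X,X).
\]
The lemma follows because $|X|=f^\theta$ and $|\xi|\leq f^{-1/p}|\nabla P|$.
\end{proof}

Moser iteration enters only through Saloff-Coste's mean value inequality \cite{SC}. Let $\sqrt\kappa\,\delta\leq1$, and let $\A$ be a measurable field of symmetric endomorphisms with eigenvalues in $[\lambda,\lambda^{-1}]$. If $Z\geq0$ is locally Lipschitz and $\di(\A\nabla Z)\geq0$ weakly in $B_\delta(x)$, then
\begin{equation}\label{mv}
Z(x)^2\leq\frac{C(n,\lambda)}{\operatorname{vol}B_{\delta/2}(x)}\int_{B_{\delta/2}(x)}Z^2 .
\end{equation}
It implies the following bound of Keller--Osserman type.

\begin{lem}\label{KO}
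Let $\sqrt\kappa\,\delta\leq1$ and $\mu,\nu>0$. Let $Z$ be continuous in $B_\delta(x)$ and $C^1$ near $\{Z\geq0\}$. Suppose that on $\{Z>0\}$ the field $\A$ is as above and $\di(\A\nabla Z)\geq\mu Z^{1+\nu}$ weakly. Then
\[
Z(x)\leq C(n,\lambda,\nu)\,(\mu\delta^2)^{-1/\nu}.
\]
\end{lem}

\begin{proof}
Extend $\A$ by the identity. Multiplying test functions by $\min\{jZ_+,1\}$ and letting $j\to\infty$, we see that the locally Lipschitz function $Z_+$ satisfies the same inequality in all of $B_\delta(x)$.

Let $\eta$ be a cut-off function in $B_\delta(x)$ with $\eta=1$ on $B_{\delta/2}(x)$ and $|\nabla\eta|\leq4/\delta$. Let $k=(2+\nu)/\nu$. Testing with $Z_+\eta^{2k}$ and using the inequalities of Cauchy and H\"older gives
\[
\mu\delta^2\int Z_+^{2+\nu}\eta^{2k}\leq C\int Z_+^2\eta^{2k-2}\leq C\left(\int Z_+^{2+\nu}\eta^{2k}\right)^{\frac2{2+\nu}}\big(\operatorname{vol}B_\delta(x)\big)^{\frac\nu{2+\nu}} .
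\]
By volume doubling, the $L^{2+\nu}$ mean of $Z_+$ over $B_{\delta/2}(x)$ is at most $C(\mu\delta^2)^{-1/\nu}$. Now apply \eqref{mv}.
\end{proof}

The next lemma is the form of Laplacian comparison that we need.

\begin{lem}\label{touch}
Let $D\subset M$ be open, let $z\in C^1(D)$ with $\Delta_pz$ continuous, and let $d=d(x_0,\cdot)$. Let $\psi$ be a non-decreasing $C^1$ function on an interval containing $d(D)$. Assume that $y=(\psi')^{p-1}$ is $C^1$, and that $y(0)=0$ if $x_0\in D$. If the set of maximum points of $z-\psi(d)$ in $D$ is non-empty and compact, then at one of them
\begin{equation}\label{t1}
\Delta_pz\leq y'(d)+(n-1)(1+\sqrt\kappa\,d)\frac{y(d)}{d}.
\end{equation}
Here $y(d)/d$ means $y'(0)$ at $x_0$.
\end{lem}

\begin{proof}
Call the right side $\zeta$. It is continuous. The distributional Laplacian comparison theorem gives $\Delta_p\psi(d)=\di(y(d)\nabla d)\leq\zeta$ weakly.

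If the claim fails, then $\Delta_pz>\zeta$ in a neighborhood $D'\Subset D$ of the maximum set. For $\tau$ slightly below the maximum, the function $\varphi=(z-\psi(d)-\tau)_+$, restricted to $D'$, has compact support in $D'$. Since the map $Y\mapsto|Y|^{p-2}Y$ is monotone,
\[
0\leq\int_{D'}\big\langle|\nabla z|^{p-2}\nabla z-y(d)\nabla d,\nabla\varphi\big\rangle\leq\int_{D'}(\zeta-\Delta_pz)\varphi<0,
\]
a contradiction.
\end{proof}

The last lemma says that no function on $M$ can behave, across many scales, like a distance function in a space of dimension larger than $n$.

\begin{lem}\label{dim}
For $N>n-1$ there is $L=L(n,p,N)\geq1$ with the following property. Let $\rho_0>0$ and $\sqrt\kappa\,\rho_0\leq L^{-2}$. Let $\rho$ be $C^1$ near $\overline B_{L\rho_0}(x_0)$, with
\[
\rho(x_0)=\rho_0,\qquad|\nabla\rho|\leq1,\qquad\Delta_p\rho\ \text{continuous}.
\]
Then at some point of $B_{L\rho_0}(x_0)$ we have $\rho\geq\rho_0$ and $\Delta_p\rho<N/\rho$.
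\end{lem}

\begin{proof}
By scaling we may take $\rho_0=1$. Fix $n-1<N_1<N_2<N$ and put
\[
y(s)=N_2\,s\int_0^1\frac{t^{N_1}}{1+st}\,dt,\qquad\psi(s)=\int_0^sy^{1/(p-1)} .
\]
Then $y'+N_1y/s=N_2/(1+s)$, and $y(s)\to N_2/N_1>1$ as $s\to\infty$. So we can choose $L\ge1$ with $\psi(L)>L$ and $(n-1)(1+1/L)\leq N_1$.

Since $\rho\leq1+d$, the function $\rho-\psi(d)$ is less than $1$ where $d=L$. It equals $1$ at $x_0$. Lemma \ref{touch} gives a maximum point, where necessarily $\rho\geq1$, at which
\[
\Delta_p\rho\leq y'(d)+N_1\frac{y(d)}d=\frac{N_2}{1+d}<\frac N\rho.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}

The proof of Theorem \ref{main} has four parts. We first bound the negative part of $F(v)$ and normalize. We then estimate the auxiliary function $P$ in terms of $\max K$. Next we bound $\max K$. Finally we return to $\log v$. Until that proof is complete, constants depend only on $n,p,\alpha$ unless otherwise indicated.

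Condition \eqref{H} says that $t^{-\alpha}F(t)$ is non-increasing. It is preserved when we multiply $v$ or the metric by a positive constant and change $F$ accordingly, and \eqref{est} is invariant under these operations. Define
\begin{equation}\label{m}
m=p+\frac{p^2}{\alpha-p+1},\qquad\gamma=\frac{p-1}{m-p}.
\end{equation}
Then $\alpha=\frac{mp}{m-p}-1$, and the hypothesis $p-1<\alpha<p_S$ gives $m>\max\{n,p\}$.

\subsection{The negative part of $F$}

\begin{lem}\label{neg}
If $v$ is a positive solution of \eqref{eq} near $\overline B_\ell(x_0)$, then
\[
F(v(x_0))\geq-C(1+\sqrt\kappa\,\ell)\,\ell^{-p}\,v(x_0)^{p-1}.
\]
\end{lem}

\begin{proof}
We may assume $v(x_0)=1$ and $F(1)<0$. Let $\beta=p/(\alpha-p+1)$, $\chi(s)=1-(s/\ell)^{1/\theta}$ and $\psi=\chi^{-\beta}$. Then
\[
y=(\psi')^{p-1}=(\beta/\theta)^{p-1}\ell^{-p}s\,\chi^{1-\alpha\beta},\qquad y'+y/s\leq C\ell^{-p}\psi^\alpha .
\]
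The function $v-\psi(d)$ vanishes at $x_0$ and tends to $-\infty$ as $d\to\ell$. At the point given by Lemma \ref{touch} we thus have $v\geq\psi(d)\geq1$, and
\[
-F(1)\psi^\alpha\leq-F(1)v^\alpha\leq-F(v)=\Delta_pv\leq C(1+\sqrt\kappa\,\ell)\ell^{-p}\psi^\alpha.\qedhere
\]
\end{proof}

Let $\eps_0=\eps_0(n,p,\alpha)\in(0,\frac1{10})$ be small. We require $\gamma^{p-1}\eps_0\leq1$, and we impose two more smallness conditions below.

Fix $x\in B_{R/2}(o)$, and rescale the metric so that the length $\eps_0R/(1+\sqrt\kappa R)$ becomes $1$. Write $B_s=B_s(x)$ in the new metric. Then $v$ is a solution in $B_5$. Lemma \ref{neg}, applied on balls of original radius $R/10$, gives $F(v)\geq-C\eps_0^pv^{p-1}$ in $B_4$ for the rescaled $F$. We take $\eps_0$ so small that $C\eps_0^p\leq\eps_0$. After multiplying $v$ by a constant, we have
\begin{equation}\label{norm}
\sqrt\kappa\leq\eps_0,\qquad F(v)\geq-\eps_0v^{p-1}\ \text{ in }B_4,\qquad\min_{\overline B_3}v=1 .
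\end{equation}
It suffices to bound $|\nabla v|/v$ and $F(v)/v^{p-1}$ from above at the center $x$.

\subsection{The auxiliary function}

Put $w=v^{-\gamma}$ and $f=|\nabla w|^p$. Since $(1+1/\gamma)(p-1)=m-1$, equation \eqref{eq} becomes
\begin{equation}\label{weq}
w\Delta_pw=(m-1)f+h(w),\qquad h(t)=\gamma^{p-1}t^mF(t^{-1/\gamma}).
\end{equation}
By \eqref{m} we have $\alpha/\gamma=m+1/\theta$. Hence \eqref{H} says that
\begin{equation}\label{hmon}
t^{1/\theta}h(t)\text{ is non-decreasing, that is, }\ \theta th'+h\geq0 .
\end{equation}
Also $h(w)=\gamma^{p-1}w^pF(v)/v^{p-1}$. So \eqref{norm} gives $0<w\leq1$ and $h(w)\geq-1$ on $\overline B_3$.

For $s\in[2,3]$, let $I_s=w(\overline B_s)$. This is a compact interval, and we call its right endpoint $\overline w_s$. Let $K_s\in C^2(0,\infty)$ solve the linear problem
\begin{equation}\label{K}
\theta tK_s'=(m-1)K_s-h,\qquad K_s(\overline w_s)=\frac{h(\overline w_s)}m .
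\end{equation}
Set
\[
P_s=f+K_s(w),\qquad\omega(s)=\max\Big\{1,\ \max_{I_s}K_s\Big\}.
\]

\begin{lem}\label{Kprop}
On $I_s$ we have
\[
h\leq mK_s,\qquad-1\leq K_s\leq\omega(s),\qquad-1\leq h\leq m\,\omega(s).
\]
If $s'\leq s$, then $K_{s'}\leq K_s$. In particular $\omega$ is non-decreasing.
\end{lem}

\begin{proof}
By \eqref{hmon} and \eqref{K}, the function $Y=mK_s-h$ satisfies $\theta tY'\leq(m-1)Y$. So $t^{-(m-1)/\theta}Y$ is non-increasing. It vanishes at $\overline w_s$, hence $Y\geq0$ on $(0,\overline w_s]$. The other bounds follow from this and $h\geq-1$.

The difference $K_s-K_{s'}$ solves a homogeneous linear equation, and its value at $\overline w_{s'}$ is $Y(\overline w_{s'})/m\geq0$. So it is non-negative everywhere.
\end{proof}

\begin{lem}\label{modica}
For each $\eps\in(0,1)$ there is $C_\eps=C(n,p,\alpha,\eps)$ such that, for $s\in[2,3]$ and $\delta\in(0,1]$,
\[
P_s\leq(1+\eps)\,\omega(s)+C_\eps\delta^{-p}\qquad\text{in }B_{s-\delta}.
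\]
\end{lem}

\begin{proof}
We drop the index $s$ and let constants depend on $\eps$. Put $\tau=(1+\eps)\omega+C'$, where $C'>0$ will be chosen large. On the set $\{P\geq\tau\}\cap B_s$, Lemma \ref{Kprop} and \eqref{K} give
\begin{equation}\label{comp}
\tfrac\eps2P\leq f\leq2P,\qquad|K'(w)|\leq CP/w .
\end{equation}
In particular this set contains no critical point of $w$, so Lemma \ref{boch} applies near it.

By \eqref{weq} and \eqref{K},
\[
S=\Delta_pw+\theta K'=\frac{(m-1)P}{w}.
\]
The inequality $h\leq mK$ gives $\theta K'\geq-K/w$. Since $S>0$,
\[
\langle X,\nabla S\rangle+\theta K'S\geq\frac{m-1}w\langle X,\nabla P\rangle-\frac{S(f+K)}w=\frac{m-1}w\langle X,\nabla P\rangle-\frac{S^2}{m-1}.
\]
Lemma \ref{boch} and \eqref{comp} now yield
\[
\frac1p\Lie P\geq\frac{(m-1)(m-n)}{n-1}\,\frac{P^2}{w^2}-C\,\frac{P^\theta}{w}|\nabla P|-CP^{2\theta}.
\]
The leading coefficient is positive because $m>n$. We apply Young's inequality to the middle term. Since $w\leq1$ and $2\theta<2$, the last term is absorbed once $C'$ is large. Thus, for some $c_1>0$,
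\begin{equation}\label{LP}
\Lie P\geq c_1P^2-CP^{-2/p}|\nabla P|^2\qquad\text{on }\{P>\tau\}\cap B_s.
\end{equation}

By \eqref{comp}, the field $\A=(f/P)^{1-2/p}A$ is uniformly elliptic on this set, with constants depending only on $p$ and $\eps$. For a large constant $\beta\geq1$, \eqref{LP} gives
\[
\di(\A\nabla P^\beta)=\beta P^{\beta-2+\frac2p}\Big(\Lie P+\big(\beta-2+\tfrac2p\big)P^{-\frac2p}\langle\A\nabla P,\nabla P\rangle\Big)\geq c_1P^{\beta+\frac2p}.
\]
Apply Lemma \ref{KO} to $Z=P_+^\beta-\tau^\beta$ with $\nu=2/(p\beta)$, on balls of radius $\delta$ centered in $B_{s-\delta}$. We obtain $P_+^\beta\leq\tau^\beta+C\delta^{-p\beta}$ in $B_{s-\delta}$. Taking $\beta$-th roots proves the lemma.
\end{proof}

\subsection{A universal bound for $\omega$}

The factor $1+\eps$ in Lemma \ref{modica} is what makes the next step possible. If $\omega$ is large and nearly the same on two balls, then $P$ is almost maximal at a point where $f$ is relatively small. Near such a point $w$ resembles a radial solution in dimension $m$, and Lemma \ref{dim} excludes this.

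\begin{lem}\label{decay}
There are $\eps\in(0,1)$ and $C$ such that
\[
\omega(s')\leq(1-\eps)\,\omega(s)+C(s-s')^{-p}\qquad\text{for }2\leq s'<s\leq3 .
\]
\end{lem}

\begin{proof}
Let $N=\frac{m+n}2-1$, so that $n-1<N<m-1$, and let $L$ be given by Lemma \ref{dim}. Write $\eta=L(3\eps)^\theta$, and fix $\eps$ so small that
\begin{equation}\label{eps}
\eta<\frac1L,\qquad(m-1)\,\frac{1-\eps}{1+2\eps}\,(1+2\eta)^{-1/\theta}\geq N .
\end{equation}
Put $\delta=(s-s')/2$, $\omega=\omega(s)$ and $\tau=(1+2\eps)\omega$. Suppose, for a contradiction, that
\[
\omega(s')>(1-\eps)\omega+\max\{1,C_\eps/\eps\}\,\delta^{-p}.
\]
Then $\omega(s')>1$, so $\omega(s')=\max_{I_{s'}}K_{s'}$. Since $\omega\geq\omega(s')$, we also have $\tau^{-1/p}\leq\delta$ and $C_\eps\delta^{-p}\leq\eps\omega$. By Lemma \ref{modica},
\begin{equation}\label{fPhi}
f\leq\Phi(w)\quad\text{in }B_{s'+\delta},\qquad\text{where }\Phi=\tau-K_s .
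\end{equation}
On $I_s$ we have $0<\Phi\leq2\tau$.

\smallskip
\emph{Step 1: the base point.} Let $K_{s'}$ attain its maximum over $I_{s'}$ at $w_1=w(x_1)$, with $x_1\in\overline B_{s'}$. Either $w_1=\overline w_{s'}$, or $K_{s'}'(w_1)\leq0$. In both cases \eqref{K} gives $h(w_1)\geq(m-1)K_{s'}(w_1)$. Since $K_s\geq K_{s'}$, we get
\begin{equation}\label{base}
h(w_1)\geq(m-1)(1-\eps)\omega,\qquad\Phi(w_1)\leq3\eps\tau .
\end{equation}
Define, in $B_{s'+\delta}$,
\[
\rho=\rho_0+\int_{w_1}^{w}\Phi(t)^{-1/p}\,dt,\qquad\rho_0=\frac{w_1\Phi(w_1)^\theta}{\tau}.
\]
Then $\rho(x_1)=\rho_0>0$, and $|\nabla\rho|\leq1$ by \eqref{fPhi}. By \eqref{base},
\[
L\rho_0\leq\eta\,w_1\tau^{-1/p}\leq\eta\delta .
\]
Hence $\rho_0\leq L^{-2}$, and the ball $B'=\overline B_{L\rho_0}(x_1)$ lies in $B_{s'+\delta}$. There $|\nabla w|\leq2\tau^{1/p}$, so $w\leq(1+2\eta)w_1$ on $B'$.

\smallskip
\emph{Step 2: the $p$-Laplacian of $\rho$.} We have $|\nabla\rho|^{p-2}\nabla\rho=\Phi^{-\theta}X$ and $f=\Phi|\nabla\rho|^p$. By \eqref{weq} and \eqref{K}, the following holds weakly, including across critical points:
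\begin{equation}\label{rho}
\begin{split}
w\Phi^\theta\Delta_p\rho&=(m-1)f+h+\theta wK_s'\,|\nabla\rho|^p\\
&=(m-1)\tau\,|\nabla\rho|^p+h\,\big(1-|\nabla\rho|^p\big).
\end{split}
\end{equation}
In particular $\Delta_p\rho$ is continuous.

Consider a point of $B'$ where $\rho\geq\rho_0$. There $w_1\leq w\leq(1+2\eta)w_1$. By \eqref{hmon}, \eqref{base} and \eqref{eps},
\[
h(w)\geq(1+2\eta)^{-1/\theta}h(w_1)\geq N\tau .
\]
The right side of \eqref{rho} is a convex combination of $(m-1)\tau$ and $h$, so it is at least $N\tau$. Next, on $I_s$ we have
\[
\big(t\Phi^\theta\big)'=\Phi^{-1/p}\big(\tau-mK_s+h\big)\leq\tau\,\Phi^{-1/p}.
\]
Integrating from $w_1$ to $w$ gives $w\Phi(w)^\theta\leq\tau\rho$.

Therefore $\Delta_p\rho\geq N/\rho$ at every point of $B'$ where $\rho\geq\rho_0$. This contradicts Lemma \ref{dim}.
\end{proof}

Choose $\lambda\in(0,1)$ with $(1-\eps)\lambda^{-p}<1$, and put $s_j=3-\lambda^j$. Iterating Lemma \ref{decay} gives
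\[
\omega(2)\leq(1-\eps)^j\omega(3)+C(1-\lambda)^{-p}\sum_{i=0}^{j-1}\big((1-\eps)\lambda^{-p}\big)^i .
\]
Since $\omega(3)$ is finite, letting $j\to\infty$ gives $\omega(2)\leq C$. By Lemmas \ref{Kprop} and \ref{modica}, there is $C_1\geq1$ such that
\begin{equation}\label{lip}
|\nabla w|\leq C_1,\qquad h(w)\leq C_1\qquad\text{in }B_1 .
\end{equation}

\subsection{Proof of Theorem \ref{main}}

Let $w_0=w(x)\in(0,1]$. We have
\[
\frac{|\nabla v|}v=\frac{|\nabla w|}{\gamma w},\qquad\frac{F(v)}{v^{p-1}}=\frac{h(w)}{\gamma^{p-1}w^p}.
\]
By \eqref{lip}, it remains only to bound $w_0$ from below.

Since $m>\max\{n,p\}$, we can fix $\sigma$ with
\[
\max\Big\{0,\frac{n-p}{p-1}\Big\}<\sigma<\frac{m-p}{p-1}=\frac1\gamma .
\]
Then $k=(\sigma+1)(p-1)>n-1$. Our last condition on $\eps_0$ is
\begin{equation}\label{e0}
4^p\eps_0<\sigma^{p-1}\big(k-(n-1)(1+4\eps_0)\big).
\end{equation}
Put $\ell=w_0/C_1\le1$, $\mu=(2w_0)^{-1/\gamma}\ell^\sigma$ and $d=d(x,\cdot)$. By \eqref{lip} we have $w\leq2w_0$ on $\overline B_\ell$. That is, $v\geq\mu\ell^{-\sigma}$ there. We claim that
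\begin{equation}\label{low}
v\geq\mu\,(d^{-\sigma}-4^{-\sigma})\qquad\text{in }\{\ell<d<4\}.
\end{equation}
This holds on the boundary of the annulus. If it fails inside, apply Lemma \ref{touch} to $z=-v$ and $\psi(s)=-\mu(s^{-\sigma}-4^{-\sigma})$, for which $y=(\mu\sigma)^{p-1}s^{-k}$. We find a point where $v<\mu d^{-\sigma}$ and, by \eqref{norm},
\[
-\eps_0\,\mu^{p-1}d^{\,p-k-1}\leq F(v)=\Delta_pz\leq-(\mu\sigma)^{p-1}d^{-k-1}\big(k-(n-1)(1+4\eps_0)\big).
\]
This contradicts \eqref{e0}, so \eqref{low} holds.

It follows that $1=\min_{\overline B_3}v\geq\mu(3^{-\sigma}-4^{-\sigma})$. Thus $w_0^{\sigma-1/\gamma}\leq C$. As $\sigma<1/\gamma$, this bounds $w_0$ from below. Scaling back gives \eqref{est}. \qed

\subsection{Proof of Theorem \ref{iff}}

For $F(t)=bt^q+ct^r$ we have
\[
\alpha F-tF'=b(\alpha-q)t^q+c(\alpha-r)t^r .
\]
In $W$, the exponent $\alpha$ can be chosen in terms of $n,p,q,r$ and the signs of $b,c$. So (1) follows from Theorem \ref{main}.

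For (2) we recall three classical sources of non-constant positive solutions on $\R^n$. Let $U$ be the radial solution with $U(0)=a$.

\smallskip
(a) Let $p<n$, let $F$ be continuous on $[0,a]$ and positive on $(0,a]$, and put $G(t)=\int_0^tF$. Suppose that $nG(t)\leq\frac{n-p}ptF(t)$ on $[0,a]$. The Pohozaev function
\[
E(s)=s^n\big(\theta|U'|^p+G(U)\big)+\tfrac{n-p}p\,s^{n-1}U|U'|^{p-2}U'
\]
satisfies $E(0)=0$ and $E'=s^{n-1}\big(nG(U)-\frac{n-p}pUF(U)\big)\leq0$. At a first zero of $U$ we would have $U'<0$, and so $E>0$. Hence $U$ is positive on $[0,\infty)$.

(b) Suppose that $-Ct^{p-1}\leq F(t)<0$ for $t\geq a$. Then $U$ is increasing and $(U')^{p-1}\leq CsU^{p-1}$. Hence $U$ exists on $[0,\infty)$.

(c) Suppose that a primitive $G$ of $F$ has a strict local minimum at $a_0>0$. Solutions depending on one variable conserve $\theta|v'|^p+G(v)$. Those with $v(0)=a_0$ and $v'(0)\neq0$ small stay near $a_0$, and so exist on all of $\R$.

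\smallskip
Now assume that \eqref{CY} with $\kappa=0$ holds for \eqref{two} in all Euclidean balls. Then entire positive solutions are constant, so (c) excludes $b<0<c$.

Let $(e,k)$ be either $(b,q)$ or $(c,r)$. Suppose that $e>0$ and $k\geq p_S$, or that $e<0$ and $k\leq p-1$. By (a) or (b), the radial solution $V$ of $\Delta_pV+eV^k=0$ with $V(0)=1$ is entire, positive and non-constant.

The equation $\Delta_pv+a^{-k}F(av)=0$ is obtained from \eqref{two} by multiplying $v$ by a constant and dilating. So it satisfies \eqref{CY} with the same $C$. Let $a\to0$ if $k=q$, and $a\to\infty$ if $k=r$. Then $a^{-k}F(at)\to et^k$ in $C^1_{loc}(0,\infty)$, and the radial solutions with central value $1$ converge to $V$ in $C^1$ on every ball. Hence $V$ satisfies \eqref{CY} for all $R$ and is constant, a contradiction.

By Remark \ref{table}, the parameters not excluded are exactly those of $W$. \qed

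\subsection{Proof of Corollaries \ref{liou} and \ref{AC}}

For Corollary \ref{liou}, integrate the bound on $|\nabla\log v|$ along minimizing geodesics from $o$ to $x$ and to $y$. When $\kappa=0$ and $v$ is entire, let $R\to\infty$ in \eqref{est}.

For Corollary \ref{AC}, note that $1<p_S$ exactly when $p>\frac{2n}{n+2}$. So $(1,-1,1,r)\in W$ for $\frac{2n}{n+2}<p<r+1$, and Corollary \ref{liou} applies. If $p<\frac{2n}{n+2}$, then $\frac n2<\frac{n-p}p$, and (a) applies to $F(t)=t-t^r$ for small $a$. If $p\geq r+1$, then (b) applies with $a=2$. \qed

\section{Global gradient estimate}

In this section $\kappa=1$, and $F$ and $v$ are as in Theorem \ref{global}. We now write $f=|\nabla v|^p$ and linearize at $v$. Letting $R\to\infty$ in \eqref{est} shows that $\overline v=\sup_Mv$ and $\sup_Mf$ are finite. We compare $v$ with radial solutions in a dimension slightly larger than $n$, starting from a large central value and lowering it.

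\subsection{Radial models}

For $N\geq n-1$ and $a>0$, let $U=U_{a,N}$ be the decreasing solution of
\begin{equation}\label{rad}
\sinh^N\!s\;|U'(s)|^{p-1}=\int_0^s\sinh^N\!t\;F(U(t))\,dt,\qquad U(0)=a,
\end{equation}
on the largest interval $[0,R_{a,N})$ where it is positive. Thus $U_a=U_{a,n-1}$.

We call the pair $(a,N)$ \emph{crossing} if $R_{a,N}<\infty$. In that case $U=0$ and $U'<0$ at $R_{a,N}$. Otherwise $U\to0$ at infinity, because a positive limit $l$ would give $|U'|^{p-1}\to F(l)/N>0$.

For $0<t<a$ put $s(t)=U^{-1}(t)$ and $\Phi(t)=\Phi_{a,N}(t)=|U'(s(t))|^p$. Then
\begin{equation}\label{hod}
\theta\Phi'=T\Phi^\theta-F,\qquad s'=-\Phi^{-1/p},\qquad\text{where }T=N\coth s .
\end{equation}
The right sides are continuous in $t\geq0$ and smooth in $\Phi>0$, $s>0$ and $N$. Continuous dependence for \eqref{hod} gives three facts:
\begin{itemize}
\item for fixed $t\in(0,a)$, the value $\Phi_{a,N}(t)$ is continuous in $(a,N)$;
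\item the set of crossing pairs is open;
\item near a crossing pair, $(\Phi,s)$ depends continuously on $(a,N)$ in $C^1[0,t_1]$, for each $t_1<a$.
\end{itemize}

\begin{lem}\label{large}
The pair $(a,n-1)$ is crossing for large $a$, and $\min_{[0,\overline v]}\Phi_{a,n-1}\to\infty$ as $a\to\infty$.
\end{lem}

\begin{proof}
Write $R_a=R_{a,n-1}$. Theorem \ref{main}, applied to $U_a$ in $\mathbb H^n$, gives $F(a)/a^{p-1}\leq C(1+1/R_a)^p$. Hence $R_a\to0$.

When $R_a\leq1$, Corollary \ref{liou} gives $U_a(R_a/2)\geq c_2a$ with $c_2>0$ independent of $a$. If $c_2a\geq2\overline v$, the mean value theorem gives $s_1\in(R_a/2,s(\overline v))$ with $|U_a'(s_1)|\geq c_2a$. The left side of \eqref{rad} is increasing, and $\sinh R_a\leq3\sinh(R_a/2)$. So $|U_a'|^{p-1}\geq3^{1-n}(c_2a)^{p-1}$ on $[s_1,R_a]$.
\end{proof}

\begin{lem}\label{slide}
Let $N>n-1$, and let $J\subset(\overline v,\infty)$ be an interval such that $(a,N)$ is crossing for all $a\in J$. If $f\leq\Phi_{a,N}(v)$ on $M$ for one $a\in J$, then this holds for every $a\in J$.
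\end{lem}

\begin{proof}
The set of $a$ for which the inequality holds is closed in $J$. We show that it is open. Let $a_0$ belong to it, and let $a\in J$ be close to $a_0$. Write $\Phi=\Phi_{a,N}$. On $[0,\overline v]$ the functions $\Phi$, $1/\Phi$, $\Phi'$, $T$, $T'$ are bounded uniformly in $a$. The constants below are independent of $a$.

Put $P=f-\Phi(v)$, and suppose that $\eta=\sup_MP>0$. Since $\eta\leq\max_{[0,\overline v]}|\Phi_{a_0,N}-\Phi|$, the number $\eta$ is small when $a$ is close to $a_0$. On $\{P\geq0\}$ we have $\Phi\leq f\leq\Phi+\eta$, so $\Lie$ is uniformly elliptic there.

Apply Lemma \ref{boch} with $w=v$ and $K=-\Phi$. By \eqref{hod}, $S=-T\Phi^\theta$ is a function of $v$ alone. The terms not involving $\nabla P$ are
\[
\frac{S^2}{n-1}+fS'-\theta\Phi'S-(n-1)f^{2\theta}.
\]
With $f$ replaced by $\Phi$, this expression equals
\[
\Phi^{2\theta}\left(\frac{N^2\coth^2s}{n-1}-\frac N{\sinh^2s}-(n-1)\right)\geq(N-n+1)\,\Phi^{2\theta}.
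\]
So for small $\eta$ we have $\Lie P\geq2c_3-C|\nabla P|$ on $\{P>0\}$, with $c_3>0$.

For a large constant $\beta$, the function $Z=e^{\beta P}-1$ then satisfies
\[
\Lie Z\geq c_3\geq c_3\,\overline Z^{\,-2}Z^2\quad\text{on }\{Z>0\},\qquad\text{where }\overline Z=\sup_MZ=e^{\beta\eta}-1 .
\]
Lemma \ref{KO}, with $\delta=\nu=1$ and arbitrary center, gives $\overline Z\leq C\overline Z^{\,2}$. This is impossible for small $\eta>0$. Hence $P\leq0$ for all $a\in J$ close to $a_0$.
\end{proof}

\subsection{Proof of Theorem \ref{global}}

Let $a_*$ be the supremum of those $a$ for which $(a,n-1)$ is not crossing, with $a_*=0$ if there is none. By Lemma \ref{large}, $a_*<\infty$.

Take $a'>a_*$ with $a'\geq\overline v$. For all large $a''>a'$ we have $\Phi_{a'',n-1}>\sup_Mf$ on $[0,\overline v]$. Fix such an $a''$. If $N>n-1$ is close enough to $n-1$, then $\Phi_{a'',N}$ has the same property, and by compactness $(a,N)$ is crossing for all $a\in[a',a'']$. For such $N$, Lemma \ref{slide} gives
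\begin{equation}\label{cmp}
f\leq\Phi_{a,N}(v)\qquad\text{for }a'<a\leq a''.
\end{equation}

We first show that $\overline v\leq a_*$. Otherwise we may take $a'=\overline v$. Fix $N$ as above, and put $\rho=U_{a,N}^{-1}(v)>0$ for $a\in(a',a'']$. Then $|\nabla\rho|\leq1$ by \eqref{cmp}. From \eqref{eq} and \eqref{hod},
\[
\Delta_p\rho=N\coth\rho\;|\nabla\rho|^p+\frac{F(v)}{\Phi(v)^\theta}\big(1-|\nabla\rho|^p\big).
\]
Since $\sinh t/\sinh s\leq t/s$ for $t\leq s$, equation \eqref{rad} gives $\rho_1>0$, independent of $a\in[a',a'']$, such that
\[
|U'(s)|^{p-1}\leq\frac s{N+1}\max_{[0,s]}F(U)\leq\frac sN\,F(U(s))\qquad\text{for }s\leq\rho_1 .
\]
Hence $\Delta_p\rho\geq N/\rho$ wherever $\rho\leq\rho_1$.

As $a\downarrow\overline v$, we have $\inf_M\rho=U_{a,N}^{-1}(\overline v)\to0$. With $L$ as in Lemma \ref{dim}, we can therefore choose $a$ and $x_0$ so that $\rho_0=\rho(x_0)$ satisfies $\rho_0\leq L^{-2}$ and $(L+1)\rho_0\leq\rho_1$. Then $\Delta_p\rho\geq N/\rho$ throughout $B_{L\rho_0}(x_0)$, contradicting that lemma.

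Thus $0<\overline v\leq a_*$. Since crossing is an open condition, $(a_*,n-1)$ is not crossing, and $a_*$ is the largest value with this property.

Given $a>a_*$, choose $a'\in(a_*,a)$ and $a''>a$, and let $N\downarrow n-1$ in \eqref{cmp}. This gives $f\leq\Phi_{a,n-1}(v)$. Letting $a\downarrow a_*$, we obtain $|\nabla v|\leq|U_*'(U_*^{-1}(v))|$ wherever $v<a_*$. Where $v=a_*$, both sides vanish. \qed

\medskip
Two questions are not answered here. One is the endpoint $p=\frac{2n}{n+2}$ of Corollary \ref{AC}, where \eqref{CY} fails by Theorem \ref{iff} but uniqueness may still hold. The other is the best global constant for \eqref{two} when $b>0>c$.

\end{document}
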